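\documentclass[final,3p,times]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pr}[1]{\ket{#1}\bra{#1}}

\begin{document}
\begin{frontmatter}
\title{Large unextendible product bases, genuine bound entanglement of minimum rank, and the range criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An unextendible product basis (UPB) in a system of total dimension $\cD$ has at most $\cD-4$ members. We show that an irreducible UPB attains this size in every system that has a UPB. If all local dimensions are at least three, it can be made irreducible across every bipartition, for any number $N$ of parties. The bound entangled state of such a UPB entangles at most three parties, so we next require genuine $N$-partite entanglement. For local dimensions at least three we construct irreducible UPBs of size $\cD-(3N-2)$ whose bound entangled states are genuinely entangled, and we prove that no such UPB is larger than $\cD-(N+1)$. Finally, we determine all ranks of genuinely entangled states with positive partial transposes, in every multipartite system except three qubits. They are the integers from $\max\{5,N+1\}$ to $\cD$. For $N\geq4$ and prescribed local ranks $d_1,\dots,d_N$, the minimum rank is exactly $\max_i d_i+N-1$. Each of these ranks is attained by a state that satisfies the range criterion.
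\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec1}
An entangled state that is positive under partial transpose (PPT) cannot be distilled, and it is called bound entangled (BE) \cite{Horodecki97,Horodecki98}. Throughout this paper, PPT refers to every bipartition. A standard source of BE states is an unextendible product basis (UPB) \cite{Bennett99,DiVincenzo03}. The projector onto its orthogonal complement is PPT and has no product vector in its range, so it violates the range criterion \cite{Horodecki97}. Suitable separable noise can turn it into a BE state that passes this test as well \cite{Bandyopadhyay05,HalderSengupta19}.

Bej and Halder \cite{Bej21} studied UPBs of the maximum size $\cD-4$, where $\cD$ is the total dimension. From real UPBs of this size they obtained BE states that satisfy the range criterion and have any rank from $5$ to $\cD$. Their general family of UPBs is reducible: some members can be eliminated by a local measurement that preserves orthogonality. In $3\otimes4$ and $2\otimes2\otimes3$ they found irreducible UPBs with the same span as reducible ones, and they asked for constructions of irreducible UPBs in other systems.

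A stronger property is irreducibility across every bipartition, known as strong nonlocality \cite{Halder19}. Strongly nonlocal UPBs have been constructed for three and four parties \cite{Shi22a,Shi22b}. For more parties there are strongly nonlocal product sets on the outer layer of a hypercube \cite{He22,Zhou22}. A UPB can be placed inside such a layer if the interior is large enough, but for qutrits the interior is a single cell.

UPBs of maximum size have a limitation. A BE state of rank four is supported on $3\otimes3$ or on $2\otimes2\otimes2$ \cite{Chen13}, so all other parties are in pure states. It is therefore natural to ask for the largest UPBs, and for the possible ranks, when all $N$ parties must be genuinely entangled. UPBs that are uncompletable across every bipartition were given in Ref.~\cite{Shi22c}. Recently, UPBs were found whose complements contain only genuinely entangled vectors. Li's construction \cite{Li26} has local dimension $Np$ and gives rank $p^N-1$, for a prime $p\geq N^2$. The tripartite construction of Shi {\it et al.}~\cite{Shi26} gives rank $13$. Concerning lower bounds, multipartite PPT states of rank at most four are treated in Ref.~\cite{Chen13}. Sharp bounds that grow with the system are known within special classes, such as symmetric multiqubit states \cite{Augusiak12} and Toeplitz states \cite{Qian26}. We are not aware of a bound of this kind for arbitrary genuinely entangled PPT states.

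Our results are the following. (i) Every system that has a UPB has a real irreducible UPB of size $\cD-4$. If no party is a qubit, it can be chosen strongly nonlocal (Theorem~\ref{th1}). This answers the question of Ref.~\cite{Bej21}. (ii) If no party is a qubit, there is a real irreducible UPB of size $\cD-(3N-2)$ whose BE state is genuinely entangled. It yields genuinely entangled noisy BE states of all ranks from $3N-1$ to $\cD$ that satisfy the range criterion (Theorem~\ref{th2}). Unlike in Refs.~\cite{Li26,Shi26}, we require genuine entanglement of the state and not of every vector in its range. In return, qutrits suffice and the rank is linear in $N$. (iii) The rank of any genuinely entangled PPT state exceeds each of its local ranks by at least $N-1$ (Theorem~\ref{th3}). Hence the rank in (ii) is optimal within a factor of three. (iv) For $N\geq4$ this bound is sharp for all local ranks. Except for three qubits, we find the exact set of ranks of genuinely entangled multipartite PPT states, and the range criterion can be satisfied at each of them (Theorem~\ref{th4}).

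Section~\ref{sec2} fixes the definitions. Section~\ref{sec3} treats two parties and prepares two tools. The four theorems are proved in Sec.~\ref{sec4}, and Sec.~\ref{sec5} lists what remains open. Three short irreducibility calculations are collected in the Appendix.

\section{Preliminaries}\label{sec2}
Let $\cH=\mathbb{C}^{d_1}\otimes\cdots\otimes\mathbb{C}^{d_N}$, abbreviated $d_1\otimes\cdots\otimes d_N$, with $N\geq 2$, $d_i\geq2$ and $\cD=d_1\cdots d_N$. A product vector is a product over all parties, unless a bipartition (a cut) is named. For a set $X$ of parties, $\cH_X$ is their space, $\ket{\theta_X}$ is their factor of a product vector $\ket{\theta}$, and $\rho^{T_X}$ is the partial transpose on $X$. We write $\ket{0\pm1}$ for $\ket0\pm\ket1$, and similarly for longer sums. Normalization is omitted when it does not matter.

\begin{definition}
(Unextendible product basis \cite{Bennett99}) An orthogonal product set (OPS) is a set of pairwise orthogonal product vectors. It is a complete orthogonal product basis (COPB) if it spans $\cH$. It is a UPB if its orthogonal complement is nonzero and contains no product vector. It is real if all local factors are real. A member of a real UPB is a stopper if the other members extend to a real COPB.
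\end{definition}

The normalized projector onto the complement of a UPB is a BE state, called its edge state. PPT states of rank at most three are fully separable \cite{Chen13}, so a UPB has at most $\cD-4$ members.

\begin{definition}
(Stable sets \cite{Walgate02,LiWang23}) An operator $E$ on $\cH_X$ preserves an OPS if $\bra{\theta}E\otimes\mathbb{I}\ket{\chi}=0$ for all distinct members $\ket\theta,\ket\chi$. The OPS is $X$-stable if only scalar operators on $\cH_X$ preserve it. It is locally stable if this holds for every single party, and strongly stable if it holds for every proper subset $X$ of the parties.
\end{definition}

For an $X$-stable set, every orthogonality-preserving measurement on $\cH_X$ has scalar effects and eliminates nothing. Thus a locally stable UPB is irreducible in the sense of Ref.~\cite{Bej21}, and a strongly stable UPB is strongly nonlocal.

Qubits are exceptional \cite{Bennett99,DiVincenzo03}. Sort the members of an OPS in $2\otimes n$ by the orthogonal qubit basis that contains their first factor. The second factors of different classes span mutually orthogonal subspaces $W_k$, and each class can be completed in $\mathbb{C}^2\otimes W_k$. So the OPS extends to a COPB. If there are several classes, the projector onto $W_1$ preserves the set. If there is only one, a rank-one projector on the qubit does. Consequently, if some $d_i=2$, no UPB is strongly stable, and every edge state is separable between party $i$ and the rest.

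\begin{definition}
(Genuine entanglement) A state is biseparable if it is a mixture of pure states, each of which is a product across some cut. Otherwise it is genuinely entangled.
\end{definition}

\begin{definition}
(Range criterion \cite{Horodecki97}) A state $\rho$ satisfies the range criterion if there is one family of product vectors such that, for every set $X$ of parties, conjugating their factors in $X$ gives a spanning set of the range of $\rho^{T_X}$. The empty set is included.
\end{definition}

The next lemma is the noise construction of Refs.~\cite{Bandyopadhyay05,HalderSengupta19,Bej21}, in the form we need.

\begin{lemma}\label{noise}
(a) Let $\Pi$ project onto the complement of a real UPB with stopper $\ket s$. For $t>0$, the operator $\Pi+t\pr s$ is PPT and satisfies the range criterion.

(b) Let $\rho$ be a PPT state that satisfies the range criterion and is entangled, or genuinely entangled. For a product vector $\ket w$ and small $\epsilon>0$, the operator $\rho+\epsilon\pr w$ has the same properties. Hence such states exist with every rank from that of $\rho$ to $\cD$.
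\end{lemma}

\begin{proof}
(a) The operator is invariant under all partial transposes. Its range is spanned by the real product vectors that complete the UPB after $\ket s$ is removed.

(b) The range of a sum of positive operators is the sum of their ranges, so we may add $\ket w$ to the family of product vectors. The fully separable states and the biseparable states form closed sets, so a small $\epsilon$ keeps the entanglement. A computational basis vector outside the range of $\rho$ raises the rank by one, and this step can be repeated.
\end{proof}

\section{Bipartite systems}\label{sec3}
We start from the Tiles UPB \cite{Bennett99} and the associated COPB \cite{Bennett99b} in $3\otimes3$:
\begin{equation}\label{tiles}
\begin{aligned}
\cU_0&=\{\ket{0-1}\ket0,\ \ket2\ket{0-1},\ \ket0\ket{1-2},\ \ket{1-2}\ket2,\ \ket{0+1+2}\ket{0+1+2}\},\\
\cC_0&=\{\ket{0\pm1}\ket0,\ \ket2\ket{0\pm1},\ \ket0\ket{1\pm2},\ \ket{1\pm2}\ket2,\ \ket1\ket1\}.
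\end{aligned}
\end{equation}
Both are locally stable (see the Appendix). A vector orthogonal to the first four members of $\cU_0$ has a coefficient matrix that is constant on five tiles:
\begin{equation}\label{pinwheel}
\begin{pmatrix}\alpha&\varphi&\varphi\\ \alpha&\mu&\gamma\\ \beta&\beta&\gamma\end{pmatrix}.
\end{equation}
The unextendibility of $\cU_0$ rests on the following fact.

\begin{lemma}\label{rankone}
If the matrix \eqref{pinwheel} has rank at most one and at least two of $\alpha,\beta,\varphi,\gamma,\mu$ are nonzero, then all five are equal.
\end{lemma}

\begin{proof}
A quarter turn permutes the four outer tiles cyclically, so we may assume $\alpha\neq0$. Then the first two rows are equal, and $\varphi=\mu=\gamma$. If this value were zero, the vanishing minor $\alpha\beta$ would give $\beta=0$, contrary to the hypothesis. So $\varphi\neq0$, the last two columns are equal, and $\beta=\gamma\neq0$. Now the first two columns are equal, and $\alpha=\varphi$.
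\end{proof}

We next add one level to one party without losing stability. Bej and Halder obtained their example in $2\otimes2\otimes3$ by twisting an old product vector with a new one \cite{Bej21}. We make this into a general operation and state it for any number of parties.

Let $\cS$ be an OPS with at least two members in $\cK\otimes\cH'$. Here $\cK$ belongs to party $i$ and may have dimension one, while $\cH'$ belongs to the other parties. Choose a member $\ket\theta=\ket a\ket b$ with $\ket a$ normalized, a COPB $\cB$ of $\cH'$ containing $\ket b$, and a new unit vector $\ket e$ orthogonal to $\cK$. In $(\cK\oplus\mathbb{C}\ket e)\otimes\cH'$, put
\begin{equation}\label{twist}
\cS^+=\big(\cS\setminus\{\ket\theta\}\big)\cup\big\{(\ket a\pm\ket e)\ket b\big\}\cup\big\{\ket e\ket c:\ket c\in\cB\setminus\{\ket b\}\big\}.
\end{equation}

\begin{proposition}\label{extend}
The set $\cS^+$ is an OPS, and its complement is the complement of $\cS$ in $\cK\otimes\cH'$. An operator on $\cH'$ that preserves $\cS^+$ preserves both $\cS$ and $\cB$. If $\cS$ is $X$-stable, then so is $\cS^+$ in each of these cases: (a) $i\notin X$; (b) $X=\{i\}$; (c) $i\in X$ and $\cB$ is $(X\setminus\{i\})$-stable.
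\end{proposition}

\begin{proof}
We obtain $\cS^+$ from the OPS $\cS\cup(\ket e\otimes\cB)$ by replacing $\ket a\ket b$ and $\ket e\ket b$ with their sum and difference. This proves the first claim. Let $E$ on $\cH_X$ preserve $\cS^+$. By linearity, the matrix elements of $E\otimes\mathbb{I}$ between distinct members of $\cS\cup(\ket e\otimes\cB)$ vanish, except possibly between $\ket a\ket b$ and $\ket e\ket b$. This gives the second claim and case (a).

In cases (b) and (c), put $Y=X\setminus\{i\}$. Split $E$ into blocks $E_{\cK\cK},E_{\cK e},E_{e\cK},E_{ee}$ according to $\cK\oplus\mathbb{C}\ket e$. The block $E_{\cK\cK}$ preserves $\cS$, so it is a scalar $\lambda$. The block $E_{ee}$ acts on $\cH_Y$ and preserves $\cB$, so it is a scalar $\lambda'$.

Since $\cB$ spans $\cH'$, we have $E_{e\cK}\ket{\chi_X}=0$ for all $\ket\chi\in\cS\setminus\{\ket\theta\}$. These vectors $\ket{\chi_X}$ span $\cK\otimes\cH_Y$. Otherwise the projector onto their orthogonal complement would be nonscalar, and it would preserve $\cS$, because every pair of members contains one other than $\ket\theta$. Hence $E_{e\cK}=0$. The same argument for $E^\dagger$ gives $E_{\cK e}=0$. Finally, the pair $(\ket a\pm\ket e)\ket b$ forces $\lambda=\lambda'$.
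\end{proof}

We always take $\cB$ real. When $\cS$ is a real UPB with a stopper, we take $\ket\theta$ different from the stopper. If a real COPB $\cC$ contains the other members of $\cS$, then $\cC^+$ contains the other members of $\cS^+$, so the stopper remains a stopper.

\begin{proposition}\label{bip}
For all $d_1,d_2\geq3$, there is a real locally stable UPB of size $d_1d_2-4$ with the same edge state as $\cU_0$. All of its members but one belong to a real locally stable COPB.
\end{proposition}

\begin{proof}
Apply Eq.~\eqref{twist} to $\cU_0$ and $\cC_0$ in parallel, once for each missing level. Cases (a) and (b) of Proposition~\ref{extend} give local stability at every step.
\end{proof}

\section{Multipartite systems}\label{sec4}
For three qubits, the starting point is the Shifts UPB \cite{Bennett99},
\begin{equation}\label{shifts}
\ket0\ket1\ket{0-1},\quad\ket1\ket{0-1}\ket0,\quad\ket{0-1}\ket0\ket1,\quad\ket{0+1}\ket{0+1}\ket{0+1}.
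\end{equation}
It is locally stable (see the Appendix). Its last member is a stopper: the first three are completed by their versions with a plus sign, together with $\ket{000}$ and $\ket{111}$.

\begin{theorem}\label{th1}
Every system other than $2\otimes n$ (in either order) has a real locally stable UPB of the maximum size $\cD-4$ with a stopper. It can be chosen strongly stable if and only if all $d_i\geq3$.
\end{theorem}

\begin{proof}
Proposition~\ref{bip} covers $N=2$. For $N\geq3$, start from Eq.~\eqref{shifts} and give each further party a space of dimension one. Adding levels by Eq.~\eqref{twist} proves the first statement. The necessity of $d_i\geq3$ was shown in Sec.~\ref{sec2}.

For sufficiency, call $(\cU,\cC)$ a good pair if both sets are real and strongly stable, $\cU$ is a UPB of size $\cD-4$, and $\cC$ is a COPB containing all members of $\cU$ but one. We prove two assertions by induction on $N$. First, a good pair exists whenever all $d_i\geq3$. Second, for $N$ qutrits it can be chosen so that $\cU\cap\cC$ contains vectors $\ket\theta,\ket\chi$ whose factors are nonparallel at every party. For $N=2$, use Proposition~\ref{bip} and the first two members of $\cU_0$.

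Take such a pair on $N$ qutrits. For each $j$, choose a rotation $g_j$ of $\mathbb{R}^3$ about $\ket{\theta_j}$ so that no member of
\[
\cB_1=(g_1\otimes\cdots\otimes g_N)\,\cC
\]
has its $j$th factor parallel to $\ket{\chi_j}$. This excludes only finitely many angles, because $g_j^{-1}\ket{\chi_j}$ runs through a circle of positive radius. Next choose a rotation $h_j$ about $\ket{\chi_j}$ so that $\bra{c_j}h_j\ket{\theta_j}\neq0$ for all $\ket c\in\cB_1$. As a function of the angle $\omega$, this inner product is $\kappa+\kappa'\cos(\omega-\omega_0)$. Here $\kappa'\neq0$, since neither $\ket{c_j}$ nor $\ket{\theta_j}$ lies on the axis. Again only finitely many angles are excluded. Put $h=h_1\otimes\cdots\otimes h_N$ and $\cB_2=h\,\cC$. Both $\cB_1$ and $\cB_2$ are strongly stable, with $\ket\theta\in\cB_1$ and $\ket\chi\in\cB_2$.

Give party $N+1$ the space $\mathbb{C}\ket0$. Apply Eq.~\eqref{twist} to both $\cU$ and $\cC$, using $\ket\theta\ket0$, $\cB_1$ and the new level $\ket1$. Apply it once more, using $\ket\chi\ket0$, $\cB_2$ and the new level $\ket2$. By Proposition~\ref{extend}, the resulting sets are $X$-stable for every proper subset $X$ other than $\{1,\dots,N\}$. By the same proposition, an operator on the first $N$ parties that preserves either set is diagonal in both $\cB_1$ and $\cB_2$. Its eigenvector $h\ket\theta\in\cB_2$ has no zero coefficient in the basis $\cB_1$, so the operator is scalar. We have thus obtained a good pair on $N+1$ qutrits. The members $\ket\theta\ket{0+1}$ and $\ket\chi\ket{0+2}$ prove the second assertion.

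To reach larger local dimensions, add one level at a time. At each step the induction hypothesis supplies a real strongly stable COPB of the other $N$ parties. After local orthogonal transformations it contains the required vector $\ket b$, and we use it as $\cB$. Proposition~\ref{extend} shows that the pair stays good.
\end{proof}

Outside $3\otimes3$ and $2\otimes2\otimes2$, the same edge states also come from reducible UPBs, obtained by padding $\cU_0$ or Eq.~\eqref{shifts} with computational basis vectors. So one edge state can belong both to a reducible UPB and to a strongly nonlocal one. By Lemma~\ref{noise}, the UPBs of Theorem~\ref{th1} give BE states of all ranks from $5$ to $\cD$ that satisfy the range criterion.

We now turn to genuine entanglement. The idea is to tile the cube $Z^N$, where $Z=\{0,1,2\}$, so that the pattern \eqref{pinwheel} appears between party $1$ and each other party, with two tiles common to all these copies. For $j=2,\dots,N$, define
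\begin{equation}\label{star}
\begin{aligned}
A&=\{0,1\}\times\{0\}^{N-1},&\qquad F_j&=\{0\}\times\{0\}^{j-2}\times\{1,2\}\times Z^{N-j},\\
B&=\{2\}\times\{0,1\}^{N-1},& G_j&=\{1,2\}\times\{0,1\}^{j-2}\times\{2\}\times Z^{N-j},\\
&& M_j&=\{1\}\times\{0\}^{j-2}\times\{1\}\times\{0,1\}^{N-j}.
\end{aligned}
\end{equation}
These $3N-1$ tiles partition the cube. To see this, take a cell $(k_1,\dots,k_N)$ and call $(k_2,\dots,k_N)$ its tail. If $k_1=0$, the cell is in $A$ when the tail is zero, and otherwise in $F_j$, where $k_j$ is the first nonzero entry of the tail. If $k_1\neq0$ and the tail contains a $2$, the cell is in $G_j$, where $k_j$ is the first $2$ of the tail. The remaining cells with $k_1=2$ form $B$. Those with $k_1=1$ lie in $A$ or in one $M_j$, according to the first $1$ of the tail. (Other partitions of cubes into linearly many pieces are studied in Ref.~\cite{Filmus23}.)

We pass from tiles to product vectors in the usual way \cite{DiVincenzo03,Shi20}. To the sides $\{k\}$, $\{k,l\}$ and $Z$ attach, respectively, the orthogonal bases
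\[
\{\ket k\},\qquad\{\ket k\pm\ket l\},\qquad\{\ket{0+1+2},\ \ket{0-1},\ \ket{0+1}-2\ket2\}.
\]
Their tensor products give a basis for each tile $T$, containing the uniform vector $\ket T=\sum_{k\in T}\ket k$. Together these bases form a real COPB. Remove the $3N-1$ vectors $\ket T$, add the unit vector $\ket s=3^{-N/2}\ket{0+1+2}^{\otimes N}$, and call the result $\cU_N$. Since $\ket s$ lies in the span $V$ of the removed vectors, $\cU_N$ is an OPS. The projector onto its complement is
\begin{equation}\label{proj}
\Pi=\sum_T\frac{\pr T}{|T|}-\pr s,
\end{equation}
which has rank $3N-2$.

\begin{theorem}\label{th2}
Let all $d_i\geq3$. There is a real locally stable UPB of size $\cD-(3N-2)$, with stopper $\ket s$, whose complement has the projector \eqref{proj}. The state proportional to $\Pi+t\pr s$ is PPT and genuinely entangled for $0\leq t<1$, and fully separable for $t\geq1$. Adding separable noise to the edge state gives genuinely entangled BE states of every rank from $3N-1$ to $\cD$ that satisfy the range criterion.
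\end{theorem}

\begin{proof}
By Proposition~\ref{extend}, it is enough to construct the UPB on $N$ qutrits. We take $\cU_N$, whose local stability is checked in the Appendix.

The coefficients of a vector $\ket\psi\in V$ have a constant value $\psi(T)$ on each tile $T$. For $j\geq2$, let slice $j$ consist of the nine cells with $k_i=0$ for all $i\notin\{1,j\}$. On this slice, $\ket\psi$ has the matrix \eqref{pinwheel} with
\[
(\alpha,\beta,\varphi,\gamma,\mu)=\big(\psi(A),\psi(B),\psi(F_j),\psi(G_j),\psi(M_j)\big).
\]
If $\ket\psi$ is a product across a cut that separates parties $1$ and $j$, this matrix has rank at most one.

We first prove unextendibility. Suppose that $\ket\psi\in V$ is a nonzero product vector orthogonal to $\ket s$. It must be nonzero on at least two tiles. We claim that some slice meets two tiles on which it is nonzero. Give $A,B$ the index $1$, and $F_j,G_j,M_j$ the index $j$. The claim is clear if two such tiles have the same index. Suppose instead that two have different indices. A tile of index $j$ contains $0$ in its $i$th side for every $i\notin\{1,j\}$. Hence $\braket{0|\psi_i}\neq0$ for all $i\geq2$. So $\ket\psi$ is nonzero at some cell $(k_1,0,\dots,0)$, and this cell lies in $A$ or $B$. One of the two tiles has an index $j\geq2$, and slice $j$ proves the claim.

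Lemma~\ref{rankone} now gives $\psi(A)=\psi(B)\neq0$. Applying the lemma to every slice shows that all tile values are equal. Thus $\ket\psi$ is a multiple of $\ket s$, a contradiction. So $\cU_N$ is a UPB, and $\ket s$ is a stopper by construction.

Next, let $\ket\psi\in V$ be a product across any cut. Choose a party $j$ on the side opposite to party $1$. By Lemma~\ref{rankone} on slice $j$, either $\psi(A)=\psi(B)$ or one of the two is zero. In both cases $\psi(A)\overline{\psi(B)}\geq0$. All vectors in a pure-state decomposition of a state lie in its range. Therefore every biseparable state $\sigma$ supported in $V$ obeys
\[
\bra{00\cdots0}\sigma\ket{20\cdots0}\geq0.
\]
On the other hand, Eq.~\eqref{proj} gives
\[
\bra{00\cdots0}\big(\Pi+t\pr s\big)\ket{20\cdots0}=-(1-t)\,3^{-N}.
\]
This proves genuine entanglement for $0\leq t<1$. For $t\geq1$, Eq.~\eqref{proj} writes the operator as a nonnegative combination of product projectors. The remaining statements follow from Lemma~\ref{noise}.
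\end{proof}

For example, $\cU_3$ has $20$ members, and its edge state is a genuinely entangled three-qutrit BE state of rank seven.

We now show that linear growth of the rank cannot be avoided. We use the following bipartite result \cite{HSTT03,HLVC00}. If a bipartite PPT state has a marginal of rank $n$, then its own rank is at least $n$, and in the case of equality it is a mixture of $n$ pure product states. The additional step is to pass from equality in a reduced state to separability of the global state. Write $r_X$ for the rank of the reduced state of $\rho$ on $X$.

\begin{proposition}\label{step}
Let $\rho^{T_i}\geq0$, and let $X$ be a nonempty set of parties with $i\notin X$. If $\rho$ is entangled between party $i$ and all the remaining parties taken together, then $r_{X\cup\{i\}}\geq r_X+1$.
\end{proposition}

\begin{proof}
Suppose that $r_{X\cup\{i\}}\leq r_X=n$. The reduced state on $X\cup\{i\}$ has positive partial transpose on $i$. By the quoted result, it equals $\sum_{k=1}^n\pr{a_k}\otimes\pr{b_k}$, with unit vectors $\ket{b_k}$ of party $i$. The vectors $\ket{a_k}\in\cH_X$ span a space of dimension $n$, so they are independent. An invertible operator on $\cH_X$ affects neither positivity of $\rho^{T_i}$ nor separability between $i$ and the rest. We may therefore assume that $\ket{a_k}=\ket k$ are orthonormal. We choose phases so that parallel vectors $\ket{b_k}$ are equal.

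Let $Y$ be the set of parties outside $X\cup\{i\}$, possibly empty. The range of $\rho$ lies in the sum of the spaces $\ket k\ket{b_k}\otimes\cH_Y$. Hence, for some operators $R_{kl}$ on $\cH_Y$,
\[
\rho=\sum_{k,l}\ket k\bra l\otimes\ket{b_k}\bra{b_l}\otimes R_{kl},\qquad
\rho^{T_i}=\sum_{k,l}\ket k\bra l\otimes\ket{b_l^\ast}\bra{b_k^\ast}\otimes R_{kl}.
\]
Fix $k,l$ with $\ket{b_k}\neq\ket{b_l}$. Choose $\ket w$ with $\braket{b_l^\ast|w}=0$ and $\braket{b_k^\ast|w}\neq0$. For any $\ket c\in\cH_Y$, the vector $\ket l\ket w\ket c$ has zero expectation in $\rho^{T_i}\geq0$, so it lies in the kernel. The $\ket k$-component of its image is $\braket{b_k^\ast|w}\ket{b_l^\ast}\otimes R_{kl}\ket c$. It follows that $R_{kl}=0$.

Thus $\rho$ is block diagonal, with one block for each distinct vector $\ket b$ among the $\ket{b_k}$. That block is the tensor product of $\pr b$ with a positive operator on $\cH_X\otimes\cH_Y$. So $\rho$ is separable between $i$ and the rest, contrary to the hypothesis.
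\end{proof}

\begin{theorem}\label{th3}
Let $\rho$ be a PPT state with local ranks $r_1,\dots,r_N$, entangled across each cut that separates one party from the rest. This includes all genuinely entangled PPT states. Then
\[
\operatorname{rank}\rho\ \geq\ \max_i r_i+N-1\ \geq\ N+1.
\]
In particular, a UPB with a genuinely entangled edge state has at most $\cD-(N+1)$ members.
\end{theorem}

\begin{proof}
Start from a party of largest local rank. This rank is at least two, since the party is entangled with the rest. Add the other $N-1$ parties one at a time, and apply Proposition~\ref{step} at each step.
\end{proof}

To show that the bound on the rank is attained, we use symmetric states of $N$ qubits. Entangled symmetric PPT states were found in Refs.~\cite{Tura12,Augusiak12,Tura18}, and their rank is necessarily $N+1$ \cite{Augusiak12}. We need them for every $N\geq4$, together with the range criterion, so we give a uniform construction. It uses the known link between symmetric states and nonnegative polynomials \cite{Ohst24,Gulati26}, and Hilbert's method for finding such polynomials that are not sums of squares \cite{Hilbert88}. For real $x,y$ and $z=x+\mathrm{i}y$, put
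\begin{equation}\label{poly}
u=x(x^2-3y^2-1),\quad v=y(3x^2-y^2-5),\quad f=y(x^2+y^2-2),\quad p=9(u^2+v^2)-f^2.
\end{equation}

\begin{lemma}\label{sos}
The polynomial $p$ is nonnegative on $\mathbb{R}^2$ and is not a sum of squares of real polynomials. It is a linear combination of monomials $z^k\bar z^l$ with $k,l\leq4$ and $k+l\leq6$.
\end{lemma}

\begin{proof}
The last statement follows from $u+\mathrm{i}v=z^3-3z+2\bar z$ and $f=(z-\bar z)(z\bar z-2)/(2\mathrm{i})$.

Let $g=y(x^2-3y^2-1)$, so that $2f=v-g$. If $|y|\leq3|x|$, then $|g|\leq3|u|$. Otherwise $|x^2-3y^2-1|\leq3y^2+1$ and $|3x^2-y^2-5|\geq\frac23y^2+5$, so $|g|\leq5|v|$. In both cases $2|f|\leq6\sqrt{u^2+v^2}$, and hence $p\geq0$.

Suppose that $p=\sum_mq_m^2$. Each $q_m$ has degree at most three and vanishes at the seven points
\[
(0,0),\qquad(\pm1,0),\qquad(\pm\sqrt7/2,\pm1/2),
\]
where $u=v=f=0$. This set is invariant under a change of sign of $x$ or of $y$. So the four parts of $q_m$ with fixed parities in $x$ and $y$ vanish on it separately. These parts have the forms $cxy$, $\ell_0$, $x\ell_1$ and $y\ell_2$, where the $\ell$'s are affine functions of $(x^2,y^2)$. Clearly $c=0$. On the seven points, $(x^2,y^2)$ takes the noncollinear values $(0,0)$, $(1,0)$ and $(7/4,1/4)$, so $\ell_0=0$. The function $\ell_1$ vanishes at the last two values, so $x\ell_1$ is a multiple of $u$. The function $\ell_2$ vanishes at the last value, so $y\ell_2$ is a combination of $v$ and $f$.

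Thus $q_m=a_mu+b_mv+c_mf$ with real coefficients. Evaluate the polynomial identity $p=\sum_mq_m^2$ at the complex point $(x,y)=(0,\mathrm{i}\sqrt5)$. There $u=v=0$ and $f\neq0$. We get $\sum_mc_m^2=-1$, which is impossible.
\end{proof}

\begin{proposition}\label{sym}
For every $N\geq4$, there is a genuinely entangled PPT state $\tau_N$ of $N$ qubits that has rank $N+1$, is supported on the symmetric subspace, and satisfies the range criterion.
\end{proposition}

\begin{proof}
Among the real polynomials in $x,y$ of degree at most $2N$, the sums of squares form a closed convex cone \cite{Laurent09}. By Lemma~\ref{sos}, some linear functional $L$ is nonnegative on this cone and has $L(p)<0$. Add to $L$ a small positive multiple of integration against a Gaussian density, and extend it complex-linearly. Then $L(p)<0$ still holds, and $L(|q|^2)>0$ for every nonzero complex polynomial $q(x,y)$ of degree at most $N$.

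Let $\ket{\phi(z)}=(\ket0+z\ket1)^{\otimes N}$ and $\tau_N=L(\pr{\phi(z)})$, with $L$ applied to each matrix entry. Let $\ket{\phi^X(z)}$ be obtained by conjugating the factors in $X$. For any vector $\ket\psi$,
\[
\bra\psi\tau_N^{T_X}\ket\psi=L\big(|\braket{\psi|\phi^X(z)}|^2\big).
\]
This is nonnegative, and it is zero exactly when $\ket\psi$ is orthogonal to $\ket{\phi^X(z)}$ for all $z$. Hence $\tau_N$ is PPT and satisfies the range criterion. Its range is the symmetric subspace, of dimension $N+1$.

Suppose that a symmetric vector is a product across a cut with $m$ qubits on one side. Then every set of $m$ qubits factors out. So does every intersection of such sets, and hence every single qubit. The vector is therefore a multiple of some $\ket{\phi(z)}$ or of $\ket1^{\otimes N}$. If $\tau_N$ were biseparable, we would have
\[
\tau_N=\sum_nw_n\pr{\phi(z_n)}+w\,(\pr1)^{\otimes N},\qquad w_n,w\geq0.
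\]
Comparing entries gives $L(z^k\bar z^l)=\sum_nw_nz_n^k\bar z_n^l$ for all $k,l\leq N$, except possibly for $k=l=N$. By Lemma~\ref{sos}, this covers every monomial of $p$. Thus $L(p)=\sum_nw_np(z_n)\geq0$, a contradiction.
\end{proof}

\begin{theorem}\label{th4}
(a) Let $N\geq3$ and $\cH\neq2\otimes2\otimes2$. A genuinely entangled PPT state of rank $r$ exists on $\cH$ if and only if
\[
\max\{5,N+1\}\leq r\leq\cD.
\]
(b) Let $N\geq4$. A genuinely entangled PPT state of rank $r$ with local ranks $d_1,\dots,d_N$ exists if and only if
\[
\max_id_i+N-1\leq r\leq\cD.
\]
In both parts, for every admissible $r$, the state can be chosen to satisfy the range criterion.
\end{theorem}

\begin{proof}
Let $N\geq4$. Both lower bounds are given by Theorem~\ref{th3}. For existence in (a), embed $\tau_N$ in $\cH$ and apply Lemma~\ref{noise}(b). For (b), put $d=\max_id_i$ and add to $\tau_N$ small positive multiples of the projectors onto
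\[
\bigotimes_{i=1}^N\ket{\min\{k,d_i-1\}},\qquad k=2,\dots,d-1.
\]
These $d-2$ vectors are orthogonal to each other and to the range of $\tau_N$. The resulting state has rank $d+N-1$ and local ranks $d_1,\dots,d_N$. By Lemma~\ref{noise}(b), it has the required properties and its rank can be raised to any value up to $\cD$. Adding noise does not lower the local ranks.

Now let $N=3$, so that some $d_i\geq3$. Regard two qubits of $\tau_4$ as one party. Their support is a qutrit with the real basis $\ket{00}$, $(\ket{01}+\ket{10})/\sqrt2$, $\ket{11}$. This gives a genuinely entangled PPT state of rank five in $2\otimes2\otimes3$ that satisfies the range criterion. Lemma~\ref{noise}(b) gives all higher ranks. Conversely, suppose that a genuinely entangled tripartite PPT state has rank at most four. Proposition~\ref{step} gives $r_{\{1,2\}}\leq3$, and Theorem~\ref{th3} gives $r_3\leq2$. Across the cut $12|3$, the state is then supported in $3\otimes2$, where PPT implies separability \cite{Horodecki96}. This is a contradiction.
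\end{proof}

\section{Conclusion}\label{sec5}
Irreducibility does not reduce the maximum size of a UPB, and for local dimensions at least three neither does strong nonlocality. Genuine entanglement of the edge state does reduce it. In these dimensions, the largest UPB with that property has between $\cD-(3N-2)$ and $\cD-(N+1)$ members. For general genuinely entangled PPT states we have found the possible ranks exactly, apart from three qubits, and imposing the range criterion removes none of them.

Three questions remain open here. First, the states of minimum rank in Theorem~\ref{th4} are not edge states, and we do not know whether $3N-2$ is the exact minimum for edge states when $N\geq3$. Second, Theorem~\ref{th4} does not cover three qubits, or prescribed local ranks for three parties. Third, we do not know whether a linear rank is possible when every vector in the complement of the UPB must be genuinely entangled, as in Refs.~\cite{Li26,Shi26}.

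\section*{Appendix}
We verify local stability by the method of Ref.~\cite{Walgate02}. Let $E=(E_{kl})$ act on the first party and preserve $\cU_0$ or $\cC_0$. The first four members of $\cU_0$ in Eq.~\eqref{tiles} belong to both sets, and consecutive ones have nonorthogonal second factors. The three consecutive pairs give $E_{02}=E_{12}$, $E_{02}=0$ and $E_{01}=E_{02}$, together with the transposed equations. So $E$ is diagonal. For $\cU_0$, pair $\ket{0-1}\ket0$ and $\ket{1-2}\ket2$ with the stopper. For $\cC_0$, pair them with $\ket{0+1}\ket0$ and $\ket{1+2}\ket2$, respectively. In both cases $E_{00}=E_{11}=E_{22}$. The quarter turn $\ket k\ket l\mapsto\ket l\ket{2-k}$, where $2-k$ is a numerical label, maps each set to itself up to signs. It exchanges the parties, so the same conclusion holds for the second party.

For the Shifts UPB \eqref{shifts}, let $E$ act on the first party. The first two members give $E_{01}=E_{10}=0$. The last two then give $E_{00}=E_{11}$. Cyclic symmetry covers the other parties.

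Finally, for each $j\geq2$, the set $\cU_N$ contains $\ket s$ and the following vectors from the tiles $A$, $B$, $F_j$ and $G_j$:
\[
\begin{aligned}
&\ket{0-1}\ket0^{\otimes(N-1)},&&\ket2\ket{0+1}^{\otimes(j-2)}\ket{0-1}\ket{0+1}^{\otimes(N-j)},\\
&\ket0\ket0^{\otimes(j-2)}\ket{1-2}\ket{0+1+2}^{\otimes(N-j)},\quad&&\ket{1-2}\ket{0+1}^{\otimes(j-2)}\ket2\ket{0+1+2}^{\otimes(N-j)}.
\end{aligned}
\]
On parties $1$ and $j$, these five vectors form $\cU_0$. On every other party, their factors are pairwise nonorthogonal. Hence an operator of party $1$ or party $j$ that preserves $\cU_N$ also preserves $\cU_0$, and it is scalar. So $\cU_N$ is locally stable.

\end{document}
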